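\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\plim}{p_c^{\lim}}
\newcommand{\ent}[1]{\leftrightarrow_{#1}}
\DeclareMathOperator{\rank}{rank}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Sharp Transition for Contractible Loops in Plaquette Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duncan, Schweinhart, and Sivakoff proved an area law for the contractibility of a rectangular loop in plaquette percolation on $\Z^3$ when the dual bond density exceeds the limit $\plim$ of the truncated entanglement thresholds. We show, without assuming any conjecture, that $\plim$ marks a sharp transition. In a box with wired boundary, the probability that some loop linking a macroscopic solid torus is contractible obeys an area law on one side of it and tends to one on the other. We also identify $\plim$ with the threshold for a giant entangled component, with no truncation. For rectangular loops we show that the area law fails whenever entanglement does not percolate, and we obtain a perimeter law with an exact constant under a first moment condition. Finally, we prove that the minimal number of handles of a crossing surface in the intermediate regime has order exactly $N^2$.
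\end{abstract}
\maketitle

\section{Introduction}

A loop in a random two-dimensional complex may bound a surface without bounding a disk. For plaquette percolation on $\Z^3$, Aizenman, Chayes, Chayes, Fr\"ohlich, and Russo~\cite{ACCFR} showed that the probability of bounding a surface passes from an area law to a perimeter law, by duality with bond percolation. They predicted a separate transition for disks. The dual notion there is entanglement, which percolates at a positive density~\cite{Hol,GH10} strictly below the bond percolation threshold~\cite{AG}.

The closest earlier work is that of Duncan, Schweinhart, and Sivakoff~\cite{DSS}. They prove an area law for disks when entangled sets of bounded size percolate, and state a perimeter law when the entangled component of a vertex has finite mean size. That these two regimes meet is left as a conjecture. In particular, it was not known that anything changes at the threshold where their area law ends. In a companion paper~\cite{DSSe} they prove continuity under truncation for planar enhancements, and note that the method fails in higher dimensions because overlapping paths need not meet.

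We replace the meeting of paths by the linking of loops. Suppose that no contractible loop links either of two linked solid tori. We show that one entangled component is then singled out, and that the components singled out by neighboring pairs of tori agree. This is a deterministic substitute for local uniqueness. Together with a sharp threshold theorem it gives a finite-size criterion, from which the sharp transition follows.

\section{Main Results}

Let $P$ be the complex consisting of the nearest-neighbor graph on $\Z^3$ and each unit square (plaquette) independently with probability $p\in(0,1)$. Let $B$ be the graph on the dual vertices $\Z^3+(\frac12,\frac12,\frac12)$ whose bonds cross the absent plaquettes. It is a bond percolation of density $q=1-p$. We write $\PP_p=\PP^*_q$ for the law and $\Lambda_N=[-N,N]^3$. For a loop $\gamma$ in $\Z^3$, let $U_\gamma$ be the event that $\gamma$ is contractible in $P$.

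A graph in $\R^3$ is \emph{entangled} if no sphere in its complement separates it. Let $C^e(a)$ be the entangled component of a dual vertex $a$ in $B$, and set
\[p_c^e=\inf\{q:\PP_q^*(|C^e(a)|=\infty)>0\},\qquad \pi_c^e=\inf\{q:\mathbb{E}_q^*|C^e(a)|=\infty\}.\]
As in~\cite{DSS}, join two dual vertices if they lie in an entangled subgraph of $B$ with at most $m$ bonds. Let $p_c^m$ be the percolation threshold of the resulting graph, and let $\plim=\lim_m p_c^m$. Then $\pi_c^e\le p_c^e\le\plim$. Theorem~2 of~\cite{DSS} asserts an area law for rectangular loops when $p<1-\plim$ and a perimeter law when $p>1-\pi_c^e$.

A \emph{ring} of scale $L\in\N$ is the boundary $\Gamma$ of an axis-parallel square of side $10L$ with integer corners. Its closed $r$-neighborhood $T(\Gamma,r)$ in the supremum norm is a solid torus for $r<5L$. A loop \emph{links} a solid torus if it avoids the torus and has nonzero linking number with its core. Let $\Gamma_L$ be the horizontal ring centered at the origin, and fix $0<\delta\le 1/20$ and an integer $K\ge6$. Define
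\[W_L=\{\text{some loop in $\Z^3$ that links $T(\Gamma_L,\delta L)$ is contractible in }P\}.\]
Let $W_L^{\mathrm w}\supset W_L$ be the same event with wired boundary conditions, that is, after adding to $P$ every plaquette that misses the interior of $\Lambda_{KL}$.

\begin{theorem}\label{thm:sharp}
The following hold as $L\to\infty$, with $c>0$ independent of $L$.
\begin{enumerate}
\item If $p<1-\plim$, then $\log\PP_p(W_L^{\mathrm w})$ and $\log\PP_p(W_L)$ are both $-\Theta(L^2)$.
\item If $p>1-\plim$, then $\PP_p(W_L^{\mathrm w})\ge 1-L^{-c}$.
\item If $p>1-\pi_c^e$, then $\PP_p(W_L)\ge cL^{-2}$.
\end{enumerate}
\end{theorem}

Part (1) extends the area law of~\cite{DSS} from one rectangle to all loops linking the torus at once, of any shape and length. Part (2) shows that in the wired box its range cannot be enlarged.

The threshold also has a description with no truncation. Let $M_N$ be the largest number of vertices in an entangled subgraph of $B$ contained in $\Lambda_N$, and let
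\[p_c^g=\inf\Big\{q:\limsup_{N\to\infty}N^{-3}\,\mathbb{E}^*_qM_N>0\Big\}.\]

\begin{theorem}\label{thm:giant}
We have $\plim=p_c^g$. If $q<\plim$ then $M_N/N^3\to0$ in probability. If $q>\plim$ then $M_N\ge c(q)N^3$ with high probability, where $c(q)>0$.
\end{theorem}

We now return to a single rectangle. Let $R$ be the least integer $r\geq1$ such that a given dual vertex $a$ is enclosed by a sphere in $(a+\Lambda_r)\setminus B$, with $R=\infty$ if there is none.

\begin{theorem}\label{thm:rect}
Let $\gamma$ be a rectangular loop in a lattice plane. As both of its dimensions tend to infinity,
\[\log\PP_p(U_\gamma)\ \begin{cases}\sim-\alpha(p)\Area(\gamma)&\text{if }p<1-p_c^g,\\ =o(\Area(\gamma))&\text{if }p>1-p_c^e,\\ \sim-\beta(p)\Per(\gamma)&\text{if }\mathbb{E}_pR<\infty,\end{cases}\]
where $\alpha(p),\beta(p)\in(0,\infty)$.
\end{theorem}

By Theorem~\ref{thm:giant}, the first case is the area law of~\cite{DSS}, with a new proof. The second case and the constant $\beta$ are new. The condition $\mathbb{E}_pR<\infty$ holds at least for $q<1/23$, by~\cite[Theorem 1]{GH10}.

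Two limitations should be stated. We do not prove that $p_c^e=\plim$, so sharpness for a fixed rectangle in $P$ remains open. Also, our hypothesis for the perimeter law differs from that of~\cite{DSS}. Their proof relies on a lemma to which we give a counterexample in Section~\ref{sec:bing}, and we do not know whether $p>1-\pi_c^e$ suffices. What we can prove throughout that range is Theorem~\ref{thm:sharp}(3) and the second case of Theorem~\ref{thm:rect}.

Our last result concerns handles. A \emph{plaquette crossing} of $\Lambda_N$ is a minimal set of plaquettes, none in $\partial\Lambda_N$, that separates the top face from the bottom face. Let $\mathrm{mh}_N$ be the minimum of $\rank H_1(S\cup\partial\Lambda_N)$ over plaquette crossings $S\subset P$, or $\infty$ if there is none. For $1-p_c(\Z^3)<p<1-\plim$, Theorem~4 of~\cite{DSS} places $\mathrm{mh}_N$ between $c_1N^2/\log N$ and $c_2N^2$ with high probability. We remove the logarithm.

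\begin{theorem}\label{thm:handles}
If $p<1-\plim$, there is a $c>0$ such that $\PP_p(\mathrm{mh}_N\ge cN^2)\ge1-e^{-cN^2}$ for large $N$. Hence $\mathrm{mh}_N=\Theta(N^2)$ with high probability when $1-p_c(\Z^3)<p<1-\plim$.
\end{theorem}

\section{Outline}

Section~\ref{sec:top} contains the topology, including the uniqueness statement described above (Lemma~\ref{lem:main}). Section~\ref{sec:per} proves the last two cases of Theorem~\ref{thm:rect}. In Section~\ref{sec:area} we establish the finite-size criterion and deduce Theorems~\ref{thm:sharp} and~\ref{thm:giant} and the area law. Section~\ref{sec:handles} proves Theorem~\ref{thm:handles}. The slab theorem of~\cite{DSS} is used only for the inequality $p_c^g\le\plim$. Without it, our results hold with $p_c^g$ in place of $\plim$. The constants $c,C>0$ may change from line to line.

\section{Guarded Tori and Entanglement}\label{sec:top}

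Spheres, balls, and surfaces are piecewise linear, and $S^3=\R^3\cup\{\infty\}$. We use two classical theorems~\cite{Hem}. By Alexander's theorem, a sphere in $S^3$ bounds a ball on each side. By the sphere theorem, an orientable $3$-manifold with $\pi_2\neq0$ contains an embedded sphere that is not null-homotopic.

For a box $Q$, let $B_Q$ be the subgraph of $B$ induced by the dual vertices in the interior of $Q$. Write $x\ent{Q}y$ if $x$ and $y$ lie in an entangled subgraph of $B_Q$. This relation is transitive, and is increasing in $B$ and in $Q$.

The entangled components of a finite graph can be enclosed in disjoint balls, one in each (apply~\cite[Lemma 11]{DSS} inductively). Thus two vertices lie in the same entangled component if and only if no sphere disjoint from the graph separates them. An entangled graph projects onto an interval in each coordinate, so its diameter in the supremum norm is at most its number of bonds, and at most its number of vertices.

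The space $\R^3\setminus B$ deformation retracts onto $P$, with each point staying in its unit cube. So a lattice loop is contractible in $P$ if and only if it is contractible in $\R^3\setminus B$. The same holds for the wired complex and $B_{\Lambda_{KL}}$.

We say that a graph $G$ \emph{guards} a solid torus $T$ if no loop that links $T$ is contractible in $\R^3\setminus G$. This property is preserved when $G$ is enlarged or $T$ is thickened. Any loop in $\R^3\setminus B$ can be homotoped into the lattice while moving points by at most $1$. Hence, for large $L$,
\begin{equation}\label{eq:Wguard}
\begin{aligned}
W_L\text{ fails}&\implies B\text{ guards }T(\Gamma_L,L/10),\\
W_L^{\mathrm w}\text{ fails}&\implies B_{\Lambda_{KL}}\text{ guards }T(\Gamma_L,L/10).
\end{aligned}
\end{equation}

\subsection{Entangled Sets and Surfaces}

The first lemma says that a closed chain of entangled sets obstructs disks just as a closed path would. Compare~\cite[Proposition 20]{DSS}.

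\begin{lemma}\label{lem:chain}
Let $x_0,\dots,x_n=x_0$ be points such that $x_{i-1}$ and $x_i$ lie in a finite entangled graph $E_i$ in the interior of a box $Q_i$. Let $\lambda$ be a loop that avoids every $Q_i$ and is contractible in $\R^3\setminus\bigcup_iE_i$. Then $\lambda$ has linking number zero with the polygon $x_0x_1\cdots x_n$.
\end{lemma}

\begin{proof}
Let $f$ be a map of the disk into $\R^3\setminus\bigcup_iE_i$ with boundary $\lambda$. The linking number is the sum of the intersection numbers of $f$ with the segments $[x_{i-1},x_i]$. We show that each of these vanishes.

Choose a box $Q'$ in the interior of $Q_i$ with $E_i$ in its interior. Let $h:S^3\to S^3$ be a continuous map that fixes $Q'$ pointwise, maps no other point into $Q'$, and sends the exterior of $Q_i$ to $\infty$. Then $h\circ f$ defines a map of the $2$-sphere into $S^3\setminus E_i$, with the same intersection number with $[x_{i-1},x_i]$ as $f$. Since $E_i$ is entangled, every embedded sphere in $S^3\setminus E_i$ bounds a ball there. So $\pi_2(S^3\setminus E_i)=0$ by the sphere theorem. Thus $h\circ f$ is null-homotopic in $S^3\setminus E_i$, and its intersection number with a segment ending on $E_i$ is zero.
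\end{proof}

\begin{lemma}\label{lem:genus}
Let $E$ be an entangled graph in the interior of a box $Q$, and let $\Sigma\subset\R^3\setminus E$ be a closed surface transverse to $\partial Q$. If $\Sigma$ separates two points of $E$, then some component of $\Sigma\cap Q$ has positive genus.
\end{lemma}

\begin{proof}
Since $Q$ is simply connected, a single component $\Sigma_0$ of $\Sigma\cap Q$ separates the two points in $Q$. Suppose it has genus zero. Cap its boundary circles with disjoint disks outside $Q$. The result is a sphere disjoint from $E$. An arc in $Q$ between the two points crosses this sphere an odd number of times, so the sphere separates $E$, a contradiction.
\end{proof}

\subsection{The Main Side of a Sphere}

Two rings of scale $L$ are \emph{linked} if they are at distance at least $L$ and have linking number $\pm1$. A \emph{longitude} of a ring $\Gamma$ is a loop in $T(\Gamma,L/3)$ that is homologous there to $\pm\Gamma$. Longitudes of linked rings have linking number $\pm1$, so no sphere separates them.

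\begin{lemma}\label{lem:main}
Let $\Gamma,\Gamma'$ be linked rings, and let $G$ be a finite graph that guards $T(\Gamma,L/5)$ and $T(\Gamma',L/5)$. Then $G$ has an entangled component $C$ with the following properties.
\begin{enumerate}
\item For every sphere $S$ disjoint from $G$, the side of $S$ that contains $C$ also contains a longitude of $\Gamma$ and a longitude of $\Gamma'$.
\item $C$ meets the convex hull of $T(\Gamma,L/3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a finite union $\mathcal S$ of disjoint spheres in $\R^3\setminus G$ a \emph{system}. We first show that some longitude of $\Gamma$ avoids $\mathcal S$. For generic $r\in(L/5,L/3)$, the torus $\partial T(\Gamma,r)$ meets $\mathcal S$ in finitely many disjoint circles. Each circle is contractible in its sphere, so by the guarding hypothesis it has linking number zero with $\Gamma$. A simple closed curve on the torus with this property either bounds a disk in the torus or is a longitude. If some circle is a longitude, a parallel copy of it avoids $\mathcal S$. Otherwise all the circles bound disks, and the complement of these disks contains a longitude. The same argument applies to $\Gamma'$.

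No sphere separates a longitude of $\Gamma$ from one of $\Gamma'$. So a single component of $S^3\setminus\mathcal S$ contains all the longitudes of either ring that avoid $\mathcal S$. We call it the \emph{main region} of $\mathcal S$. Adding spheres to a system can only shrink its main region.

The main region meets $G$. Indeed, it is simply connected by Alexander's theorem, and it contains a longitude of $\Gamma'$. If it missed $G$, this longitude would be a contractible loop in $\R^3\setminus G$ linking $T(\Gamma,L/5)$.

Now enclose the entangled components of $G$ in disjoint balls, and let $\mathcal S_0$ be the system of their boundaries. Its main region meets $G$, so it is the interior of one of these balls, say $U$. Let $C=G\cap U$.

To prove (1), we show that $C$ lies in the main region of every sphere $S$ disjoint from $G$. We may assume that $S$ is transverse to $\mathcal S_0$, since a small perturbation of $S$ does not change the side on which $C$, or a given longitude, lies. We induct on the number of circles in $S\cap\mathcal S_0$, using the classical innermost disk surgery.

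If there are no circles, the main region of $S\cup\mathcal S_0$ lies in $U$ and meets $G$, so it meets $C$. It also lies in the main region of $S$. Since $C$ is entangled, all of $C$ lies in the main region of $S$.

Otherwise, choose a disk $\Delta\subset\mathcal S_0$ with $\Delta\cap S=\partial\Delta$. Let $Y$ be a thin regular neighborhood of $S\cup\Delta$, disjoint from $G$. Its boundary consists of a sphere $S_0$ parallel to $S$ and two spheres $S_1,S_2$, each of which meets $\mathcal S_0$ in fewer circles than $S$ does. Let $X_i$ be the component of $S^3\setminus Y$ bounded by $S_i$. The main region of $S\cup\partial Y$ meets $G$, so it equals $X_j$ for some $j$.

If $j\in\{1,2\}$, then $X_j$ is the main region of $S_j$, and $C\subset X_j$ by induction. If $j=0$, then $X_1$ and $X_2$ are not the main regions of $S_1$ and $S_2$. By induction $C$ misses both, so $C\subset X_0$. In either case $C\subset X_j$, and $X_j$ lies in the main region of $S$. This proves (1).

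For (2), let $\sigma\subset U$ be a longitude of $\Gamma$. If $C$ missed the convex hull, then $\sigma$ would be contractible in $\R^3\setminus C$. Retracting the exterior of $U$ onto $\partial U$ would make it contractible in $U\setminus C\subset\R^3\setminus G$. This is impossible because $\sigma$ links $T(\Gamma',L/5)$.
\end{proof}

We apply the lemma to a periodic family of rings. For $u\in\Z^3$ let
\[H_u=8Lu+\Gamma_L,\qquad V_u=8Lu+\partial\big([-L,9L]\times\{4L\}\times[-L,9L]\big),\]
where $\partial$ denotes the boundary of the square. The ring $V_0$ crosses each of the planes $z=0$ and $z=8L$ at the points $(x,y)=(-L,4L)$ and $(9L,4L)$. For $v\in\{0,1\}^3$, exactly one of these crossings is inside $H_v$, and $H_v$ is at distance $L$ from $V_0$. So $V_u$ is linked with $H_u$ and with each $H_{u+e_i}$.

If a finite graph $G$ guards $T(H_u,L/5)$ and $T(V_u,L/5)$, let $C_u(G)$ be the component that Lemma~\ref{lem:main} gives for $(\Gamma,\Gamma')=(H_u,V_u)$.

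\begin{corollary}\label{cor:glue}
Let $u,v$ be neighbors, and suppose $C_u(G)$ and $C_v(G')$ are defined. Then they lie in the same entangled component of any finite graph containing $G\cup G'$.
\end{corollary}

\begin{proof}
Say $v=u+e_i$, and let $S$ be a sphere disjoint from the larger graph. The side of $S$ containing $C_u(G)$ contains a longitude of $V_u$. The side containing $C_v(G')$ contains a longitude of $H_v$. These rings are linked, so the two sides coincide.
\end{proof}

\section{Perimeter Law}\label{sec:per}

As in~\cite{ACCFR}, we use Harris' inequality to combine local events along a spanning surface. Our local events assert the existence of spheres. Let $\theta_r=\PP_p(R>r)$ for integers $r\geq0$. For a dual vertex $x$, let $F_x$ be the event that $x$ lies in a ball that is disjoint from $\gamma$ and whose boundary is disjoint from $B$.

\begin{lemma}\label{lem:delete}
Let $X$ be a finite set of dual vertices, and let $B'$ be obtained from $B$ by deleting the bonds incident to $X$. If $F_x$ occurs for all $x\in X$ and $\gamma$ is contractible in $\R^3\setminus B'$, then $U_\gamma$ occurs.
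\end{lemma}

\begin{proof}
Let $O_1,\dots,O_k$ be the balls, and set $B_j=B\setminus(O_1\cup\dots\cup O_j)$. Then $B_k\subset B'$. A null-homotopy of $\gamma$ that avoids $B_j$ can be perturbed to miss an interior point of $O_j$, and the part of it in $O_j$ can then be pushed onto $\partial O_j$. The result avoids $B_{j-1}$. After $k$ steps it avoids $B$.
\end{proof}

Let $d(x)$ be the integer part of the distance from $x$ to $\gamma$ in the supremum norm. This distance is a half-integer, so $\PP_p(F_x)\ge1-\theta_{d(x)}$. Closing the six bonds at $x$ gives $\PP_p(F_x)\ge p^6$. Together with $-\log t\le(1-t)/t$, these bounds yield
\begin{equation}\label{eq:Fx}
-\log\PP_p(F_x)\le p^{-6}\theta_{d(x)}.
\end{equation}

\begin{proof}[Proof of the second case of Theorem~\ref{thm:rect}]
Let $\mathcal R$ be the flat rectangle bounded by $\gamma$, which we take to be horizontal, and let $a$ be its shorter side length. Let $X$ be the set of dual vertices immediately above $\mathcal R$. Then $\mathcal R$ misses $B'$. For each $r\le a$, at most $\Per(\gamma)$ vertices of $X$ have $d(x)=r$. The events $F_x$ are increasing in $P$, so Lemma~\ref{lem:delete}, Harris' inequality, and~\eqref{eq:Fx} give
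\[-\log\PP_p(U_\gamma)\le p^{-6}\,\Per(\gamma)\sum_{r=0}^a\theta_r .\]
A finite entangled component is enclosed by a sphere disjoint from $B$ (\cite[Proposition 2.4]{GH00}, \cite[Lemma 12]{DSS}). So $\theta_r\to0$ when $q<p_c^e$, and the right side is $o(a\Per(\gamma))=o(\Area(\gamma))$.
\end{proof}

\begin{proof}[Proof of the third case of Theorem~\ref{thm:rect}]
Now $\sum_r\theta_r<\infty$. Let $E_n$ be the event that the boundary of the half-square $[-n,n]\times[0,n]\times\{0\}$ is contractible in $\R^3\setminus B_{\Lambda_n}$, and set
\[\beta_n=-\frac1{2n}\log\PP_p(E_n)<\infty.\]
Note that $\beta_1>0$, because a dual square around the $x$-axis prevents $E_1$.

Fix $n$ and let $\gamma$ be large. Along each side of $\gamma$, place consecutive lattice cubes of side $2n$ with their axes on that side, leaving a length between $2n$ and $4n$ uncovered at each end. This gives cubes $Q_1,\dots,Q_k$ with disjoint interiors, where $k=\Per(\gamma)/2n-O(1)$. Each $\mathcal R_i=\mathcal R\cap Q_i$ is a half-square. Let $E^i$ be the corresponding copy of $E_n$. These events are independent.

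The loop $\gamma$ is homotopic to $\partial\mathcal R_i$ in $\R^3\setminus B_{Q_i}$, across the rest of $\mathcal R$. Hence $U_\gamma\subset\bigcap_iE^i$, and
\begin{equation}\label{eq:perup}
-\log\PP_p(U_\gamma)\ge2nk\beta_n.
\end{equation}

For the reverse bound, let $X$ consist of the dual vertices of each $Q_i$ that are next to $\partial Q_i$, together with those immediately above $\mathcal R\setminus\bigcup_i\mathcal R_i$. Then $B'$ misses $\mathcal R\setminus\bigcup_i\mathcal R_i$, and $B'\cap Q_i\subset B_{Q_i}$. On $E^i$, composing a null-homotopy of $\partial\mathcal R_i$ with the nearest point projection onto $Q_i$ gives one in $Q_i\setminus B'$. So on $\bigcap_iE^i$ the loop $\gamma$ is contractible in $\R^3\setminus B'$. By Lemma~\ref{lem:delete}, Harris' inequality, and~\eqref{eq:Fx},
\begin{equation}\label{eq:perlow}
-\log\PP_p(U_\gamma)\le2nk\beta_n+p^{-6}\sum_{x\in X}\theta_{d(x)}.
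\end{equation}

We estimate the last sum. The two end faces of a cube contribute $O(r+1)$ vertices with $d(x)=r$, for each $r<n$. Its other faces contribute $O(n^2)$ vertices with $d(x)=n-1$. Since $\theta_r$ is decreasing, each cube contributes at most $C\sum_{r<n}(r+1)\theta_r$. All but $O(n^2)$ of the remaining vertices of $X$ have $d(x)\ge n$. So the sum is at most $\varepsilon_n\Per(\gamma)+O(n^2)$, where
\[\varepsilon_n=\frac Cn\sum_{r<n}(r+1)\theta_r+\sum_{r\ge n}\theta_r\longrightarrow0\]
by Kronecker's lemma. By~\eqref{eq:perup} and~\eqref{eq:perlow}, all limit points of $-\log\PP_p(U_\gamma)/\Per(\gamma)$ lie in $[\beta_n,\beta_n+p^{-6}\varepsilon_n]$, for every $n$. The limit therefore exists, is finite, and is at least $\beta_1>0$.
\end{proof}

\subsection{Small Components Do Not Suffice}\label{sec:bing}

Lemma~16 of~\cite{DSS} asserts that $U_\gamma$ occurs whenever two conditions hold. The first is that $B\cup\gamma$ has no infinite entangled component. The second is that no entangled subgraph of $B$ meets both the plane of $\gamma$ and one of the vertical dual lines running just inside $\gamma$. This implication is false.

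Take a solid torus $V$ that forms a Hopf link with $\gamma$ and meets the plane of $\gamma$ only far from $\gamma$. The $k$-fold iterated Bing double of its core is an unlink of $2^k$ circles in $V$. In the free fundamental group of the complement of this unlink, $\gamma$ is an iterated commutator of conjugates of distinct meridians, and is nontrivial. Bing~\cite{Bing} showed that, for large $k$, an isotopy of $V$ makes all the circles as small as we wish.

Scale this picture up and realize the circles by dual bonds, with all other bonds closed. Each nontrivial entangled component of $B$ is a single small circle, so both conditions hold, yet $U_\gamma$ fails. This is why we control enclosing spheres in place of entangled components. The example does not disprove the perimeter law for $p>1-\pi_c^e$.

\section{Area Law}\label{sec:area}

Call a density $q$ \emph{renormalizable} if there are integers $\ell,D$ and a random set of \emph{good} sites of $\Z^3$, determined by $B$, with the following properties. Here $Q_u=\ell u+\Lambda_D$.
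\begin{itemize}
\item The good sites stochastically dominate Bernoulli site percolation of density $0.99$.
\item Each good site $u$ has a marked dual vertex $o_u\in Q_u$, and $o_u\ent{Q_u}o_v$ whenever $u$ and $v$ are good neighbors.
\end{itemize}
We use three standard consequences of the Peierls argument at density $0.99$ (see~\cite{Grim}), valid for large $n$. A planar square of side $n$ is crossed by $cn$ disjoint open paths with probability at least $1-e^{-cn}$. A square annulus of side $n$ and width at least $\eta n$ contains an open circuit around its hole with probability at least $1-e^{-c(\eta)n}$. A cube of side $n$ contains an open cluster of $cn^3$ sites with high probability.

\subsection{A Finite-Size Criterion}

Let $A_{L,K}$ be the event that $B_{\Lambda_{KL}}$ guards $T(\Gamma_L,L/10)$. It is increasing in $B$. We amplify its probability with the following theorem. The device of passing to a torus is borrowed from~\cite{BR}, and is also used in~\cite{DSSe}.

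\begin{theorem}[Friedgut, Kalai~\cite{FK}]\label{thm:FK}
There is an absolute constant $c_1$ with the following property. Let $A\subset\{0,1\}^n$ be increasing and invariant under a transitive group of permutations. If $A$ has probability greater than $\varepsilon$ at density $q$, then it has probability greater than $1-\varepsilon$ at density $q+c_1\log(1/2\varepsilon)/\log n$.
\end{theorem}

\begin{prop}\label{prop:criterion}
Let $0<q<q'<1$ and $K\ge6$. If $\PP_q^*(A_{L,K})\ge L^{-(q'-q)/c_1}$ for infinitely many $L$, then $q'$ is renormalizable.
\end{prop}

\begin{proof}
Take such an $L$ and set $\varepsilon=\frac12L^{-(q'-q)/c_1}$. Consider dual bond percolation on the torus $(\R/3KL\Z)^3$. Let $\tilde A$ be the union of the images of $A_{L,K}$ under lattice translations and permutations of the coordinates. These symmetries act transitively on the bonds, of which there are more than $L$. By Theorem~\ref{thm:FK}, $\tilde A$ has probability greater than $1-\varepsilon$ at density $q'$.

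Let $A'$ be the union of the translates of $A_{L,K}$ by integer vectors of norm at most $L/10$. It depends on a box that embeds in the torus. The event $\tilde A$ is a union of at most $J=J(K)$ images of $A'$, so Harris' inequality gives $\PP_{q'}^*(A')\ge1-\varepsilon^{1/J}$. On $A'$, the graph $B_{\Lambda_{(K+1)L}}$ guards $T(\Gamma_L,L/5)$.

Let $G_u=B_{8Lu+\Lambda_{(K+5)L}}$, and call $u$ good if $G_u$ guards both $T(H_u,L/5)$ and $T(V_u,L/5)$. At density $q'$ this has probability at least $1-2\varepsilon^{1/J}$, which tends to one along our sequence of $L$. The range of dependence is bounded in terms of $K$ alone. By~\cite{LSS}, the good sites dominate site percolation of density $0.99$ when $L$ is large.

Let $o_u$ be a vertex of $C_u(G_u)$, and take $\ell=8L$ and $D=(K+13)L$. For good neighbors $u,v$, the graph $B_{Q_u}$ contains $G_u\cup G_v$. Hence $o_u\ent{Q_u}o_v$ by Corollary~\ref{cor:glue}.
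\end{proof}

\subsection{Continuity under Truncation}

The criterion can be checked using only a two-point estimate.

\begin{lemma}\label{lem:twopoint}
Let $\kappa\in\N$. Suppose that for infinitely many $N$ there are dual vertices $x,y\in\Lambda_N$ with $\|x-y\|_\infty\ge N/\kappa$ and $\PP_q^*(x\ent{\Lambda_N}y)\ge(\log N)^{-2}$. Then every $q'\in(q,1)$ is renormalizable.
\end{lemma}

\begin{proof}
By symmetry we may assume that $s=2(y_1-x_1)\geq 2N/\kappa$. Reflect in the plane through $y$ perpendicular to the first axis, and apply Harris' inequality. With probability at least $(\log N)^{-4}$, the vertices $x$ and $x+se_1$ are entangled within $x+\Lambda_{5N}$. By symmetry, the same holds from any dual vertex and in any coordinate direction.

Let $L=30\kappa s$, so that $60N\le L\le120\kappa N$. Mark dual vertices $x_0,\dots,x_n=x_0$ at spacing $s$ around $\Gamma_L+(\frac12,\frac12,\frac12)$, including the corners. Here $n=1200\kappa$. By Harris' inequality, with probability at least $(\log N)^{-4n}$ each $x_{i-1}$ is entangled with $x_i$ within $x_i+\Lambda_{5N}$. These boxes lie in $T(\Gamma_L,L/10)$, so Lemma~\ref{lem:chain} shows that $A_{L,6}$ then occurs. Since $(\log N)^{-4n}=L^{-o(1)}$, Proposition~\ref{prop:criterion} applies.
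\end{proof}

We need the following version of the Grimmett--Marstrand theorem~\cite{GM}. Here $p_c^m(F)$ denotes the threshold $p_c^m$ for the bonds of a region $F$.

\begin{theorem}[{\cite[Theorem 23]{DSS}}]\label{thm:slab}
Let $F\subset\Z^3$ be infinite and connected, with $p_c^m(F)<1$. For every $\eta>0$ there is a $k$ such that $p_c^m(2kF+\Lambda_k)\le p_c^m+\eta$.
\end{theorem}

\begin{prop}\label{prop:renorm}
Let $q\in(0,1)$.
\begin{enumerate}
\item If $q>p_c^g$ or $q>\plim$, then $q$ is renormalizable.
\item If $q$ is renormalizable, then $q\ge\plim$, and $M_N\ge cN^3$ with high probability. In particular $q\ge p_c^g$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose $p_c^g<q_0<q$. For some $a>0$ and infinitely many $N$,
\[\sum_{x,y\in\Lambda_N}\PP_{q_0}^*(x\ent{\Lambda_N}y)\ge\mathbb{E}^*_{q_0}M_N^2\ge a^2N^6.\]
If $\kappa$ is large, the pairs at distance less than $N/\kappa$ contribute at most $a^2N^6/2$. There are $64N^6$ pairs in all, so some pair at distance at least $N/\kappa$ has probability at least $a^2/128$. Lemma~\ref{lem:twopoint} applies.

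Suppose instead that $\plim<q_0<q$, and choose $m$ with $p_c^m<q_0$. The wedge
\[F=\{(i,j,0)\in\Z^3:i\ge0,\ 0\le j\le\log(1+i)\}\]
has $p_c^m(F)\le p_c(F)<1$ by~\cite[Theorem 11.55]{Grim}. Apply Theorem~\ref{thm:slab}, shifted to the dual lattice. At density $q_0$, some vertex $x$ has positive probability of starting an unbounded chain of entangled sets in $2kF+\Lambda_k$, each with at most $m$ bonds.

Follow the chain until it first reaches a vertex $y$ with $y_1\ge n$. Each set has diameter at most $m$. So, for large $n$, the sets used lie inside $\Lambda_{2n}$, and there are only $O(\log n)$ possibilities for $y$. One of them satisfies $\PP_{q_0}^*(x\ent{\Lambda_{2n}}y)\ge c/\log n$. Lemma~\ref{lem:twopoint} applies with $N=2n$ and $\kappa=4$. This proves (1).

For (2), let $m$ be the number of dual bonds in $\Lambda_D$. The marked vertices of good neighbors lie in an entangled set with at most $m$ bonds. Each dual vertex is marked by boundedly many sites, and the good sites percolate, so $q\ge p_c^m\geq\plim$. The sites with $Q_u\subset\Lambda_N$ form a cube of side of order $N$. With high probability it contains a good cluster of $cN^3$ sites, whose marked vertices all lie in one entangled subgraph of $B_{\Lambda_N}$.
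\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:giant}]
By Proposition~\ref{prop:renorm}, any $q<1$ that exceeds one of $p_c^g$ and $\plim$ is at least the other. So they are equal. The subcritical statement follows from the definition of $p_c^g$, and the supercritical statement from Proposition~\ref{prop:renorm}.
\end{proof}

\subsection{The Transition}

The next estimate uses independent layers, as in~\cite{ACCFR} and~\cite{DSS}.

\begin{prop}\label{prop:area}
Let $q$ be renormalizable and $0<\eta\le1/2$. Let $T$ be a translate of
\[\big\{(x,y,z):\ (1-\eta)a\le\max(|x|,|y|)\le(1+\eta)a,\ |z|\le b\big\},\]
possibly with the coordinates permuted. If $a$ and $b$ are large, the bonds of $B$ contained in $T$ guard $T$ with probability at least $1-e^{-cab}$, where $c=c(q,\eta)>0$.
\end{prop}

\begin{proof}
The sites $u$ with $Q_u\subset T$ form at least $cb$ parallel layers. Each layer contains a square annulus around the hole of $T$, whose side and width are both of order $a$. By domination, with probability at least $1-e^{-cab}$ some layer contains a good circuit $u_0,\dots,u_n=u_0$ around the hole.

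The polygon through the points $o_{u_i}$ is homotopic in $T$ to the polygon through the points $\ell u_i$, because corresponding segments lie in a common box $Q_{u_i}$. It is therefore homologous in $T$ to the core, up to sign. By Lemma~\ref{lem:chain}, no loop that links $T$ is contractible.
\end{proof}

\begin{proof}[Proof of the first case of Theorem~\ref{thm:rect}]
Let $f(a,b)=-\log\PP_p(U_\gamma)$ for an $a\times b$ rectangle. By Harris' inequality $f$ is subadditive in each variable, and $f(a,b)\le ab\log(1/p)$. So $f(a,b)/ab$ converges to a finite limit $\alpha(p)$ as $a,b\to\infty$.

Take the solid torus of Proposition~\ref{prop:area} with parameters $a/2$, $b/4$, and $\eta=1/2$, with its axis along the middle half of a side of length $b$. The loop $\gamma$ links it. Propositions~\ref{prop:renorm} and~\ref{prop:area} give $\alpha(p)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
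(1) Propositions~\ref{prop:renorm} and~\ref{prop:area}, applied to $T(\Gamma_L,\delta L)\subset\Lambda_{KL}$, give $\PP_p(W_L^{\mathrm w})\le e^{-cL^2}$. Filling in a square of side $O(L)$ whose boundary links this torus gives $\PP_p(W_L)\ge p^{CL^2}$.

(2) Choose $q<q'<\plim$. By Proposition~\ref{prop:renorm}, $q'$ is not renormalizable. So Proposition~\ref{prop:criterion} gives $\PP_q^*(A_{L,K})<L^{-(q'-q)/c_1}$ for all large $L$. Now use~\eqref{eq:Wguard}.

(3) Let $\chi=\mathbb{E}^*_q|C^e(a)|<\infty$. We first note that, almost surely, every box lies inside a ball whose boundary misses $B$. Open all the bonds of a larger box of the dual lattice. By finite energy the entangled components remain finite almost surely, so these bonds are enclosed by a sphere that misses all open bonds. Surger this sphere along innermost disks in the dual squares on the surface of the larger box, keeping at each step a sphere that still encloses those bonds. The final sphere encloses the box.

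Let $n=\lfloor1/(4\PP_p(W_L))\rfloor$. We may assume $n\ge5$. By~\eqref{eq:Wguard} and a union bound, with probability at least $1/2$ the graph $B$ guards $T(H_u,L/5)$ and $T(V_u,L/5)$ for all $u\in\{0,e_1,\dots,(n-1)e_1\}$. Choose a ball $O$ as above that contains all these tori, and let $G=B\cap O$. The finite graph $G$ guards the same tori. Indeed, retracting the exterior of $O$ onto $\partial O$ preserves linking numbers with them, and carries null-homotopies that avoid $G$ to ones that avoid $B$.

By Corollary~\ref{cor:glue} the components $C_u(G)$ all coincide. By Lemma~\ref{lem:main}(2), this component meets both $\Lambda_{6L}$ and $8L(n-1)e_1+\Lambda_{6L}$. So it has a vertex in $\Lambda_{7L}$, and it has at least $(8n-20)L\ge4nL$ vertices. Markov's inequality gives
\[\frac12\le\frac{(14L)^3\chi}{4nL}.\]
Hence $n\le CL^2$, that is, $\PP_p(W_L)\ge cL^{-2}$.
\end{proof}

\section{Many Handles in the Intermediate Regime}\label{sec:handles}

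The logarithm in~\cite{DSS} comes from confining entangled crossings to straight boxes. Lemma~\ref{lem:genus} lets us use arbitrary disjoint paths of good sites.

\begin{proof}[Proof of Theorem~\ref{thm:handles}]
Choose $\plim<q_0<q$, and write $B=B^0\cup B^1$, where $B^0$ has density $q_0$ and $B^1$ is an independent percolation of positive density. Define good sites using $B^0$.

The sites with $Q_u\subset\Lambda_{N-1}$ form a cube of side of order $N$. Apply the estimate on disjoint crossings to each of its parallel vertical slices. With probability at least $1-e^{-cN^2}$, at least half of the slices contain $cN$ disjoint good paths from the bottom layer to the top layer. This gives $cN^2$ disjoint good paths.

For each such path, consider the vertical dual path from its top marked vertex to the top layer of dual vertices of $\Lambda_N$, and the analogous path at the bottom. These extensions have bounded length, and each meets boundedly many others. So we can keep a fixed fraction of the good paths and have disjoint extensions. Given $B^0$, the kept paths have both extensions open in $B^1$ independently, with probability bounded below. Thus, with probability at least $1-e^{-cN^2}$, there are $k\ge cN^2$ disjoint good paths with open extensions. Assume this from now on.

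Let $S\subset P$ be a plaquette crossing. Let $Y$ be a thin regular neighborhood of $S\cup\partial\Lambda_N$, and let $\Sigma=\partial Y$. We take $\Sigma$ disjoint from $B_{\Lambda_N}$ and transverse to each $\partial Q_u$. The Mayer--Vietoris sequence gives
\[H_1(\Sigma)\cong H_1(Y)\oplus H_1\big(\overline{S^3\setminus Y}\big),\]
and the two summands have equal rank by Alexander duality. So $\rank H_1(S\cup\partial\Lambda_N)$ is the total genus of $\Sigma$.

The surface $\Sigma$ separates the top layer of dual vertices from the bottom layer, and it misses the open extensions. So each of the $k$ paths has consecutive sites $u,v$ such that $\Sigma$ separates $o_u$ from $o_v$. Since $o_u\ent{Q_u}o_v$, Lemma~\ref{lem:genus} shows that $\Sigma\cap Q_u$ has a component of positive genus.

The sites $u$ obtained from different paths are distinct, and each box $Q_u$ meets boundedly many others. So at least $ck$ of these boxes are pairwise disjoint. Each contains a pair of curves on $\Sigma$ with intersection number one, and different pairs are disjoint. The total genus of $\Sigma$ is therefore at least $ck$, for every $S$. This is the lower bound. The upper bound for $p>1-p_c(\Z^3)$ is in~\cite[Theorem 4]{DSS}.
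\end{proof}

\end{document}
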